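\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Osc}{\mathcal O_\varphi}
\newcommand{\NX}{\mathcal N_{\varphi,X}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Normability of Oscillation Classes: A Level-Set Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(\varphi\) be an admissible concave function and \(X\) a
rearrangement-invariant space containing \(\Lambda_\varphi\). A theorem of
J.~Mart\'{\i}n states that \(\|(f^{**}-f^*)/\varphi\|_X+\|f\|_1\) is
normable exactly when \(X\) is an interpolation space for
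\((L^1,\Lambda_\varphi)\), and gives equivalent conditions in terms of the
Aronszajn--Gagliardo extremals and a supremal operator. We give a short
elementary proof of all these equivalences.

The proof rests on the fact that shrinking the level sets of a function
produces linear operators which linearize the supremal operator. It uses no
\(K\)-functionals, Calder\'on couples or optimal ranges. It also shows that
the oscillation class is normable as soon as it is solid.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let \(\varphi\) be an admissible concave function and let \(X\) be a
rearrangement-invariant (r.i.) space on \((0,1)\) containing the Lorentz
space \(\Lambda_\varphi\).\footnote{All definitions are given in
Section~\ref{sec:background}.} The oscillation \(f^{**}-f^*\), whose study
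goes back to Bennett, DeVore and Sharpley \cite{BDS}, gives rise to the
functional and the class
\[
\NX(f)=\left\|\frac{f^{**}-f^*}{\varphi}\right\|_X+\|f\|_1,
\qquad
\Osc(X)=\{f\in L^1:\NX(f)<\infty\}.
\]
The oscillation is neither subadditive nor monotone in \(f\), which raises
the following question.

\medskip
\noindent\emph{For which \(X\) is \(\Osc(X)\) an r.i. space with a norm
equivalent to \(\NX\)?}
\medskip

Mart\'{\i}n \cite{Martin} answered it. With \(\psi(t)=t/\varphi(t)\), his
main theorem contains the equivalences
\begin{equation}\label{eq:intro}
\begin{aligned}
\NX\text{ is r.i.-normable}
&\iff X\in\Int(L^1,\Lambda_\varphi)\iff X_-\simeq X_+\\
&\iff S_\psi\text{ is bounded on }X',
\end{aligned}
\end{equation}
where \(X_\pm\) are the extremals of Aronszajn and Gagliardo \cite{AG} and
\(S_\psi\) is a supremal operator. Our purpose is to give a simpler proof of
the complete statement, Theorem~\ref{thm:main} below, under the same
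hypotheses.

The question has a longer history. The lattice property and normability of
weighted \(L^p\) oscillation classes were investigated in \cite{CGMP}. The
profile \(t^{m/n}\) was treated by Kerman and Pick \cite{KP06,KP09} and by
Pustylnik \cite{Pustylnik}; for this profile, the equivalence of the
interpolation and supremal conditions is in \cite{KP09}. For a class of
profiles subject to further integral conditions, Kub\'{\i}\v{c}ek
\cite[Theorem~1.2]{Kubicek} showed that the supremal condition characterizes
optimal Sobolev domains and makes \(\NX\) equivalent to the optimal target
norm.

The proof in \cite{Martin} has three stages. The first links \(S_\psi\) with
interpolation, using the Aronszajn--Gagliardo theorem, duality of the
extremals, a \(K\)-functional formula \cite{CN} and the Calder\'on property
of \((M_\psi,L^\infty)\) \cite{CCM}. The second constructs a norm on
\(\Osc(E)\) for each interpolation space \(E\), and identifies \(\Osc(X_+)\)
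as the least r.i. space containing \(\Osc(X)\). The third returns from the
oscillation classes to \(X\) by an order-reflection theorem.

We avoid this route by means of one observation. Given \(0\le g\in X\) and
\(0<\sigma(t)\le t\), consider
\[
Q_\sigma g=\int_0^1\chi_{(0,\sigma(t))}\,\frac{g(t)}{\psi(t)}\,dt .
\]
For \(\sigma(t)=t\) this function lies in \(\Osc(X)\), and shortening the
intervals can only decrease it. So, if \(\Osc(X)\) is normable, the
normalized oscillation \(T_\sigma g\) of \(Q_\sigma g\) lies in \(X\). The
same is true if \(X\) is an interpolation space, because \(T_\sigma\) is
linear and bounded on \(L^1\) and \(\Lambda_\varphi\). On the other hand,
choosing \(\sigma\) amounts to choosing the point at which the supremum in
\(S_\psi\) is evaluated. Each of the two hypotheses therefore gives the
supremal condition directly. The converse implications come from a single
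truncation estimate and the layer-cake formula.

Section~\ref{sec:background} fixes the notation and lists the textbook facts
that we use. Sections~\ref{sec:supremal} and~\ref{sec:comparison} contain
the estimates, and Section~\ref{sec:main} proves the theorem. In
Section~\ref{sec:exterior}, which is not needed for that proof, the same
estimates give Mart\'{\i}n's description of the optimal Banach exterior.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and notation}\label{sec:background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Functions are defined on \((0,1)\). We write \(\pair fh=\int_0^1fh\) and
\(d_f(\lambda)=|\{|f|>\lambda\}|\). The right-continuous decreasing
rearrangement of \(f\) is \(f^*\), and \(f^{**}(t)=t^{-1}\int_0^tf^*\).
Constants implicit in \(\lesssim\) and \(\simeq\) depend only on \(\varphi\)
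and the spaces involved. Between spaces or classes, \(\hookrightarrow\)
means inclusion with an inequality between the defining functionals, and
\(\simeq\) means such an inclusion in both directions.

An r.i. space \(E\) is a rearrangement-invariant Banach function space as in
\cite{BS}. Thus it has the Fatou property,
\(L^\infty\hookrightarrow E\hookrightarrow L^1\), and its associate space
\(E'\), normed by \(\sup\{\pair{|f|}{|h|}:\|f\|_E\le1\}\), is an r.i. space.
Besides the H\"older and Hardy--Littlewood inequalities, we use the following
facts.
\begin{enumerate}[label=(F\arabic*)]
\item \(E''=E\) with equal norms \cite[Ch.~1, Theorem~2.7]{BS}. By monotone
convergence, bounded \(h\) suffice when \(\|f\|_E\) is computed by duality.
\item If \(\pair{|f|}{|h|}<\infty\) for all \(f\in E\), then \(h\in E'\)
\cite[Ch.~1, Lemma~2.6]{BS}.
\item A linear operator bounded on \(L^1\) and on \(L^\infty\) is bounded on
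\(E\) \cite[Ch.~3, Theorem~2.2]{BS}.
\end{enumerate}

Throughout, \(\varphi:[0,1]\to[0,1]\) is \emph{admissible}: it is increasing
and concave, \(\varphi(0)=0\), \(\varphi(1)=1\), and for some constants
\(A,B\),
\[
\int_0^t\frac{\varphi(s)}s\,ds\le A\varphi(t),\qquad
\int_t^1\frac{ds}{s\varphi(s)}\le\frac B{\varphi(t)},\qquad 0<t<1.
\]
The function \(\psi(t)=t/\varphi(t)\) is continuous and nondecreasing, and
\(\psi(t)/t\) is nonincreasing. The Lorentz and Marcinkiewicz norms
\[
\|f\|_{\Lambda_\varphi}=\int_0^1f^*\,d\varphi,\qquad
\|h\|_{M_\psi}=\sup_{0<t<1}\psi(t)h^{**}(t)
\]
are associate to each other \cite[Ch.~II, \S5]{KPS}. The first integral
condition says that
\begin{equation}\label{eq:A}
\|1/\psi\|_{M_\psi}\le A.
\end{equation}
We fix an r.i. space \(X\) with \(\Lambda_\varphi\hookrightarrow X\), so that
\(X'\hookrightarrow M_\psi\). The functional \(\NX\) is
\emph{r.i.-normable} if \(\Osc(X)\simeq Y\) for some r.i. space \(Y\).

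The remaining objects in the theorem are defined as in \cite{Martin}. Put
\[
S_\psi h(t)=\frac1{\psi(t)}\sup_{0<s\le t}\psi(s)h^*(s),
\qquad
\|w\|_{Y_X}=\|\varphi\,w^{**}\|_{X'}.
\]
The map \(w\mapsto w^{**}\) is sublinear, preserves increasing limits of
nonnegative functions, and satisfies \(\|w\|_1\le w^{**}\le\|w\|_\infty\).
Hence \(Y_X\) and its associate \(Y_X'\) are r.i. spaces.

Let \(E\) be \(X\) or \(X'\), with the couple \((L^1,\Lambda_\varphi)\) or
\((L^\infty,M_\psi)\), respectively. A \emph{contraction} of the couple is a
linear operator of norm at most one on both of its spaces. The space \(E\)
is an \emph{interpolation space} if every contraction is bounded on \(E\),
and \(\Int\) denotes the class of such spaces. The lower and upper extremals
are given by
\[
\|f\|_{E_-}=\sup\{\|Tf\|_E:T\text{ a contraction}\},\qquad E_+=((E')_-)'.
\]
The only property of them that we need is
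\begin{equation}\label{eq:sandwich}
E_-\hookrightarrow E\hookrightarrow E_+,
\end{equation}
which holds because the identity is a contraction of both couples.

\subsection{The oscillation of a superposition of intervals}

Write \(\omega_f=(f^{**}-f^*)/\varphi\). For \(0\le a\le1\) and
\(f=\chi_{(0,a)}\), this function is
\[
k_a(s)=\frac a{s\varphi(s)}\,\chi_{[a,1)}(s).
\]
In particular, \(k_0=k_1=0\). For \(0<a<1\),
\begin{equation}\label{eq:kernel}
\|k_a\|_1\le B\psi(a),\qquad
\|k_a\|_{\Lambda_\varphi}
\le\varphi(a)\|k_a\|_\infty+\frac{\|k_a\|_1}{\psi(a)}\le1+B.
\end{equation}
The first estimate is the second integral condition on \(\varphi\). For the
other, split \(\int k_a^*\,d\varphi\) at \(a\), and use
\(\varphi'\le\varphi(a)/a\) on \((a,1)\) and \(k_a\le1/\varphi(a)\).

On nonnegative nonincreasing functions, \(\omega_F\) is given by an
expression linear in \(F\). Hence, for measurable \(a(x)\in[0,1]\) and
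\(m(x)\ge0\) on an interval, Tonelli's theorem gives
\begin{equation}\label{eq:superposition}
F=\int\chi_{(0,a(x))}\,m(x)\,dx\in L^1
\quad\Longrightarrow\quad
\omega_F=\int k_{a(x)}\,m(x)\,dx .
\end{equation}
The layer-cake formula is a special case: for \(f\in L^1\),
\begin{equation}\label{eq:layer}
f^*=\int_0^\infty\chi_{(0,d_f(\lambda))}\,d\lambda,\qquad
\omega_f=\int_0^\infty k_{d_f(\lambda)}\,d\lambda .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Truncation and linearization of the supremal operator}
\label{sec:supremal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with two quantities that \(S_\psi\) controls.

\begin{lemma}[Truncation]\label{lem:truncation}
Let \(h\in M_\psi\) and \(0<a<1\). With \(C=B+A(1+B)\),
\begin{equation}\label{eq:k-upper}
\pair{k_a}{|h|}\le C\,\psi(a)S_\psi h(a).
\end{equation}
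If \(U\) is a contraction of \((L^\infty,M_\psi)\), then
\begin{equation}\label{eq:U-upper}
(Uh)^*(a)\le(1+A)\,S_\psi h(a).
\end{equation}
For bounded \(h\), it suffices that \(U\) be defined on \(L^\infty\) and be
contractive there for both norms.
\end{lemma}

\begin{proof}
Let \(h_1=h\chi_{\{|h|>h^*(a)\}}\) and \(h_0=h-h_1\). Both are bounded if
\(h\) is. Since \(h_1^*\le h^*\chi_{(0,a)}\le\psi(a)S_\psi h(a)/\psi\),
estimate \eqref{eq:A} gives
\[
\|h_0\|_\infty\le S_\psi h(a),\qquad
\|h_1\|_{M_\psi}\le A\,\psi(a)S_\psi h(a).
\]
Now \eqref{eq:k-upper} follows from \eqref{eq:kernel} and H\"older's
inequality, and \eqref{eq:U-upper} follows from
\((Uh)^*(a)\le\|Uh_0\|_\infty+\|Uh_1\|_{M_\psi}/\psi(a)\).
\end{proof}

Let \(\Sigma\) be the set of measurable functions \(\sigma\) on \((0,1)\)
with \(0<\sigma(t)\le t\). For \(\sigma\in\Sigma\), define the positive
linear operators
\[
T_\sigma g(s)=\int_0^1k_{\sigma(t)}(s)\,\frac{g(t)}{\psi(t)}\,dt,
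\qquad
U_\sigma h(t)=\frac{\pair{k_{\sigma(t)}}h}{\psi(t)} .
\]
By Tonelli's theorem, \(\pair{T_\sigma g}h=\pair g{U_\sigma h}\) for
\(g,h\ge0\).

\begin{lemma}[Linearization]\label{lem:linear}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Uniformly in \(\sigma\in\Sigma\), the operator \(U_\sigma\) is bounded
on \(L^\infty\) and \(M_\psi\), and \(T_\sigma\) is bounded on \(L^1\) and
\(\Lambda_\varphi\).
\item For each \(h\in M_\psi\) there is \(\sigma\in\Sigma\) with
\(S_\psi h\le8\,U_\sigma(h^*)\).
\item If every \(T_\sigma\) maps \(X\) into \(X\), or every \(U_\sigma\) maps
\(X'\) into \(X'\), then \(S_\psi\) is bounded on \(X'\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:kernel} and \(\psi(\sigma(t))\le\psi(t)\),
\[
|U_\sigma h|\le B\|h\|_\infty,\qquad
|U_\sigma h|\le(1+B)\|h\|_{M_\psi}/\psi .
\]
Together with \eqref{eq:A}, this proves the claim for \(U_\sigma\). The claim
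for \(T_\sigma\) follows by duality.

(b) For each \(t\), choose \(\tau(t)\in(0,t]\) with
\[
\psi(\tau(t))\,h^*(\tau(t))\ge\tfrac12\,\psi(t)S_\psi h(t).
\]
To make \(\tau\) measurable, enumerate the rationals in \((0,1]\) as
\((q_n)\) and take the first \(q_nt\) that qualifies. There is one, since
\(\psi h^*\) is bounded and right-continuous. On \([a/2,a]\) we have
\(k_{a/2}\ge1/(2\varphi(a))\), so
\[
\pair{k_{a/2}}{h^*}\ge\tfrac14\,\psi(a)h^*(a),\qquad 0<a<1.
\]
Thus \(\sigma=\tau/2\) has the required property.

(c) The first hypothesis implies the second by (F2), because
\(\pair{|g|}{U_\sigma|h|}=\pair{T_\sigma|g|}{|h|}<\infty\) for \(g\in X\) and
\(h\in X'\). By (b), the second implies that \(S_\psi\) maps \(X'\) into
itself. If \(S_\psi\) were unbounded, there would be \(h_n\) with
\(\|h_n\|_{X'}\le2^{-n}\) and \(\|S_\psi h_n\|_{X'}\ge n\). Then
\(h=\sum_nh_n^*\in X'\) would satisfy \(S_\psi h\ge S_\psi h_n\) for all
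\(n\), contradicting \(S_\psi h\in X'\).
\end{proof}

\begin{remark}
Cutting \(h\) at the height \(h^*(a)\) is the usual way to estimate a
\(K\)-functional with an \(L^\infty\) endpoint. Evaluating a supremum at a
measurably chosen point is the classical linearization of maximal operators.
For related work on interpolation between Marcinkiewicz spaces, see
\cite{CN,MO}. What matters here is the choice of the kernels \(k_a\), which
makes \(T_\sigma g\) an oscillation.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with an associate norm}\label{sec:comparison}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We do not have to construct a norm on \(\Osc(X)\), because \(\NX\) can be
compared directly with the norm of \(Y_X'\).

\begin{proposition}\label{prop:comparison}
We have \(\Osc(X)\hookrightarrow Y_X'\). Moreover, if \(f\in Y_X'\),
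\(h\in M_\psi\) and \(S_\psi h\in X'\), then
\begin{equation}\label{eq:key}
\pair{\omega_f}{|h|}\le2C\,\|f\|_{Y_X'}\|S_\psi h\|_{X'} .
\end{equation}
\end{proposition}

\begin{proof}
For \(f\in L^1\), integrating \((f^{**})'=-\omega_f/\psi\) gives
\(f^{**}(t)=\|f\|_1+\int_t^1\omega_f/\psi\). Hence, for \(w\in Y_X\),
\begin{equation}\label{eq:easy}
\pair{|f|}{|w|}\le\pair{f^{**}}{w^*}
=\|f\|_1\|w\|_1+\pair{\omega_f}{\varphi w^{**}}.
\end{equation}
The right-hand side is \(\lesssim\NX(f)\|w\|_{Y_X}\), which proves the
embedding.

To prove \eqref{eq:key}, put
\[
W(t)=\psi(t)S_\psi h(t)=\sup_{0<s<1}\min\{\psi(s),\psi(t)\}\,h^*(s).
\]
The last expression shows that \(W(t)\) is nondecreasing and \(W(t)/t\) is
nonincreasing. Therefore the nondecreasing concave function
\(V(t)=\inf_{0<r<1}(1+t/r)W(r)\) satisfies \(W\le V\le2W\) on \((0,1)\). By
concavity, for each \(n\ge1\) there is a nonincreasing \(w_n\ge0\) with
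\[
\min\{V(t),nt\}=\int_0^tw_n,\qquad 0\le t\le1.
\]
Then \(\varphi w_n^{**}\le V/\psi\le2S_\psi h\), and so
\(\|w_n\|_{Y_X}\le2\|S_\psi h\|_{X'}\). By \eqref{eq:k-upper}, we have
\(\pair{k_a}{|h|}\le C\lim_n\int_0^aw_n\) for \(0<a<1\), and this is trivial
for \(a=0,1\). Take \(a=d_f(\lambda)\) and integrate in \(\lambda\). By
\eqref{eq:layer} and monotone convergence,
\[
\pair{\omega_f}{|h|}\le C\lim_n\pair{f^*}{w_n}
\le2C\,\|f\|_{Y_X'}\|S_\psi h\|_{X'}. \qedhere
\]
\end{proof}

\begin{remark}
The space \(Y_X'\) is the optimal Sobolev target of \cite{KP06,CPS}, and the
argument for the embedding is the one in \cite{Martin}. Estimate
\eqref{eq:key} is close to \cite[Theorem~1.1]{Kubicek}. There the norm of
\(Y_X'\) is computed by testing against functions with
\(\|S_\psi h\|_{X'}\le1\), under the assumption
\(\int_0^t\psi(s)\,ds/s\lesssim\psi(t)\). The standard concave majorant \(V\)
lets us do without that assumption.
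\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Normability, solidity and collapse of the extremals}
\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Conditions (i)--(v) below are those of the main theorem of \cite{Martin}.
Condition (vi) is a by-product of the proof.

\begin{theorem}[Characterization of normability]\label{thm:main}
For an admissible \(\varphi\) and an r.i. space \(X\) with
\(\Lambda_\varphi\hookrightarrow X\hookrightarrow L^1\), the following
conditions are equivalent:
\begin{enumerate}[leftmargin=3.2em]
\item[\textup{(i)}] \(\NX\) is r.i.-normable;
\item[\textup{(ii)}] \(X\in\Int(L^1,\Lambda_\varphi)\);
\item[\textup{(ii\('\))}] \(X'\in\Int(L^\infty,M_\psi)\);
\item[\textup{(iii)}] \(X_-\simeq X_+\);
\item[\textup{(iii\('\))}] \((X')_-\simeq(X')_+\);
\item[\textup{(iv)}] \(S_\psi\) is bounded on \(X'\);
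\item[\textup{(v)}] \(\Osc(X_-)\simeq Y_X'\);
\item[\textup{(vi)}] \(\Osc(X)\) is solid: if \(f\) is measurable and
\(|f|\le|F|\) for some \(F\in\Osc(X)\), then \(f\in\Osc(X)\).
\end{enumerate}
When they hold, \(\Osc(X)\simeq Y_X'\).
\end{theorem}

\begin{proof}
\emph{Every condition implies \textup{(iv)}.}
By \eqref{eq:sandwich}, \(E_-\simeq E_+\) forces \(E_-\simeq E\). So (iii)
implies (ii), and (iii\('\)) implies (ii\('\)). Each of (ii) and (ii\('\))
implies (iv), by parts (a) and (c) of Lemma~\ref{lem:linear}.

Since \(\Osc(X_-)\hookrightarrow\Osc(X)\hookrightarrow Y_X'\), condition (v)
implies (i), and (i) clearly implies (vi). Assume (vi). For \(0\le g\in X\)
and \(\sigma\in\Sigma\), let
\[
Q_\sigma g=\int_0^1\chi_{(0,\sigma(t))}\,\frac{g(t)}{\psi(t)}\,dt .
\]
With \(\id(t)=t\), we have
\[
0\le Q_\sigma g\le Q_{\id}g,\qquad
\|Q_{\id}g\|_1=\pair\varphi g<\infty,\qquad
\omega_{Q_\sigma g}=T_\sigma g,
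\]
the last by \eqref{eq:superposition}. The operator
\[
T_{\id}g(s)=\frac1{s\varphi(s)}\int_0^s\varphi(t)g(t)\,dt
\]
is bounded on \(L^\infty\) because \(\varphi\) increases, and on \(L^1\) by
Lemma~\ref{lem:linear}(a). By (F3) it is bounded on \(X\), so
\(Q_{\id}g\in\Osc(X)\). Solidity now gives \(Q_\sigma g\in\Osc(X)\), and
hence \(T_\sigma g\in X\). Lemma~\ref{lem:linear}(c) yields (iv).

\smallskip
\emph{Condition \textup{(iv)} implies all the others.}
Taking the supremum over \(\|h\|_{X'}\le1\) in \eqref{eq:key} gives
\(\|\omega_f\|_X\lesssim\|f\|_{Y_X'}\). Since
\(\Osc(X)\hookrightarrow Y_X'\hookrightarrow L^1\), we obtain
\begin{equation}\label{eq:identify}
\Osc(X)\simeq Y_X',
\end{equation}
and with it (i) and (vi).

By \eqref{eq:U-upper}, the contractions of \((L^\infty,M_\psi)\) are
uniformly bounded on \(X'\). Thus \((X')_-\simeq X'\), and (ii\('\)) holds.

Let \(T\) be a contraction of \((L^1,\Lambda_\varphi)\), and let
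\(U:L^\infty\to L^\infty\) be the adjoint of \(T:L^1\to L^1\). For bounded
\(h\), we have \(\|Uh\|_\infty\le\|h\|_\infty\) and
\[
\|Uh\|_{M_\psi}=\sup_{\|f\|_{\Lambda_\varphi}\le1}|\pair{Tf}h|
\le\|h\|_{M_\psi}.
\]
So \eqref{eq:U-upper} applies, and for \(f\in X\),
\[
|\pair{Tf}h|=|\pair f{Uh}|\le(1+A)\|f\|_X\|S_\psi h\|_{X'}
\lesssim\|f\|_X\|h\|_{X'} .
\]
By (F1), \(\|Tf\|_X\lesssim\|f\|_X\) uniformly in \(T\). Thus
\(X_-\simeq X\). This gives (ii) and, by \eqref{eq:identify}, also (v).
Finally,
\[
X_+=((X')_-)'\simeq X''=X\simeq X_-,\qquad
(X')_+=(X_-)'\simeq X'\simeq(X')_-,
\]
which are (iii) and (iii\('\)).
\end{proof}

\begin{remark}
The operators \(Q_{\id}\) and \(T_{\id}\) are the operators \(Q_\varphi\) and
\(P_\varphi\) of \cite{Martin}. The argument that \(Q_{\id}g\in\Osc(X)\),
which does not use (vi), is taken from there. The step added here is to let
\(\sigma\) vary.
\end{remark}

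\begin{remark}
In (i) it is enough to ask that \(\NX\) be equivalent on \(\Osc(X)\) to the
norm of an r.i. space \(Y\supset\Osc(X)\), since the two sets are then
equal. Indeed, let \(f\in Y\) and \(f_n=\min\{f^*,f^*(1/n)\}\), \(n\ge2\). By
\eqref{eq:layer}, the functions \(\omega_{f_n}\) are bounded and increase to
\(\omega_f\). Hence \(f_n\in\Osc(X)\), and the Fatou property gives
\(\NX(f)=\lim_n\NX(f_n)\lesssim\|f\|_Y\).
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to the optimal Banach exterior}\label{sec:exterior}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \cite{Martin} the next result is a step towards \eqref{eq:intro}. We did
not need it, but it follows quickly from our estimates. The minimality
argument and the bound for \(S_\psi v\) below follow \cite{Martin}; for the
latter, see also \cite[Theorem~9.5]{CPS}.

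\begin{corollary}
Whether or not \(\NX\) is normable, \(Y_X'\) is the least r.i. space
containing \(\Osc(X)\), and \(Y_X'\simeq\Osc(X_+)\).
\end{corollary}

\begin{proof}
We know that \(\Osc(X)\hookrightarrow Y_X'\). Let \(Z\) be an r.i. space with
\(\Osc(X)\hookrightarrow Z\). For \(0\le g\in X\) and \(w\in Z'\),
\[
\pair g{\varphi w^{**}}=\pair{Q_{\id}g}{w^*}
\lesssim\NX(Q_{\id}g)\|w\|_{Z'}\lesssim\|g\|_X\|w\|_{Z'} .
\]
Thus \(Z'\hookrightarrow Y_X\), and so \(Y_X'\hookrightarrow Z\).

Next, for \(h\in M_\psi\),
\begin{equation}\label{eq:lower-extremal}
\|h\|_{(X')_-}\simeq\|S_\psi h\|_{X'} .
\end{equation}
The inequality \(\lesssim\) follows from \eqref{eq:U-upper}. For the
converse, Ryff's theorem \cite[Ch.~2, Theorem~7.5]{BS} gives a
measure-preserving map \(\rho\) of \((0,1)\) with \(|h|=h^*\circ\rho\). Write
\(|h|=\varepsilon h\) with \(|\varepsilon|=1\), and take \(\sigma\) from
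Lemma~\ref{lem:linear}(b). In the definition of \(U_\sigma\), replace
\(k_{\sigma(t)}\) by \(\varepsilon\cdot(k_{\sigma(t)}\circ\rho)\). The new
operator obeys the same bounds on \(L^\infty\) and \(M_\psi\), and it sends
\(h\) to \(U_\sigma(h^*)\ge S_\psi h/8\). This proves
\eqref{eq:lower-extremal}, and \eqref{eq:key} now gives
\(Y_X'\hookrightarrow\Osc(X_+)\).

By \eqref{eq:easy} and \eqref{eq:lower-extremal}, the reverse embedding
follows once we show that \(\|S_\psi v\|_{X'}\lesssim\|v\|_{X'}\) for
\(v=\varphi w^{**}\), \(w\in Y_X\). Fix \(t\in(0,1)\). Since \(v(s)/s\) is
nonincreasing, \(v\ge v(r)/2\) on \((r/2,r)\). Hence \(v(r)\le2v^*(t/3)\) for
\(r\ge t\). Since \(\psi v\) is nondecreasing, it follows that
\[
v(r)\le2v^*(t/3)\max\{1,\psi(t)/\psi(r)\},\qquad 0<r<1.
\]
The right-hand side is nonincreasing in \(r\), so it also bounds \(v^*(r)\).
Therefore \(S_\psi v(t)\le2v^*(t/3)\). Dilations are bounded on every r.i.
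space by (F3), and the proof is complete.
\end{proof}

\end{document}
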